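\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\ua}{\underline{a}}
\newcommand{\ub}{\underline{b}}
\newcommand{\ABS}{\mathsf{ABS}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ev}[1]{\langle #1\rangle}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Three-color relations without lower terms in the Hecke category}
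\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute each side of the Zamolodchikov relation separately, and by hand. In types $A_3$ and $B_3$ it is the projector through the indecomposable Soergel bimodule of the longest element. In type $H_3$ it is this projector plus twice a single thick diagram. This strengthens the relation that Sandvik found by computer and explains its coefficient $2$. The main tool is an extension of his localization coordinates to singular expressions, which leaves two unknowns in place of $189{,}027$. We deduce that the $H_3$ relation can be replaced by an equality of two rex morphisms, with no lower terms. We also show that the projector is a rex morphism in every finite irreducible Coxeter group. The relations hold for all balanced realizations.
\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system. Its Hecke category has a diagrammatic presentation due to Elias and Williamson \cite{EW16}, and a model $\ABS$ by Bott--Samelson bimodules due to Abe \cite{Abe1,Abe2}. A path in the graph of reduced expressions (\emph{rexes}) of an element determines a composite of braid morphisms, called a \emph{rex morphism}. When $W$ is finite of rank three, the rex graph of the longest element $w_0$ contains the \emph{Zamolodchikov cycle}. The $3$-color relation compares the rex morphisms $\beta_+,\beta_-:B_{\ux}\to B_{\uy}$ along the two halves of this cycle.

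In types $A_3$ and $B_3$ one can choose $\ux$ and $\uy$ so that $\beta_+=\beta_-$. In type $H_3$ the two morphisms differ by lower terms. Elias and Williamson asked for an explanation of both facts \cite[\S1.4.3]{EW16}. The lower terms were recently found by computer. Nechitailo \cite{Nec} wrote them as a combination of $43{,}424$ double leaves. Sandvik showed that certain entries of the localization matrix are triangular coordinates on morphism spaces \cite[Theorem 1.2]{San}. He used this to solve for $189{,}027$ coefficients, and condensed the answer to
\begin{equation}\label{eq:sandvik}
\beta_--\beta_+=2(D_--D_+),
\end{equation}
where $D_+$ and $D_-$ are thick diagrams \cite[Theorem 1.3]{San}. He asks for a proof that needs no computer, and for the meaning of the factor $2$ \cite[Question 5.1 and \S5.3]{San}.

We determine $\beta_+$ and $\beta_-$ themselves. For rexes $\ux,\uy$ of $w_0$, let $\Theta=\Theta_{\ux,\uy}$ be the composite $B_{\ux}\to B_{w_0}\to B_{\uy}$ of the projection and the inclusion, normalized to preserve the $1$-tensor. Its localization matrix has a closed form \eqref{eq:theta}, which we take as the definition of $\Theta$ in an arbitrary realization. The expressions $\ux,\uy$ and the morphisms $\beta_\pm,D_\pm$ are specified in \S\ref{ss:hemi}.

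\begin{theorem}\label{thm:main}
Let $\h$ be any balanced realization over $\Bbbk$.
\begin{enumerate}
\item In types $A_3$ and $B_3$ we have $\beta_+=\Theta=\beta_-$.
\item In type $H_3$ we have
\[\beta_+=\Theta+2D_+\qquad\text{and}\qquad\beta_-=\Theta+2D_-.\]
Moreover, $\beta_+=\beta_-$ if and only if $2=0$ in $\Bbbk$.
\end{enumerate}
\end{theorem}

Subtracting the two formulas in (2) gives \eqref{eq:sandvik}. Knowing each side also lets us remove the lower terms altogether. Write $\overline\beta$ for the rex morphism of the reversed path.

\begin{theorem}\label{thm:loop}
In each of the types $A_3$, $B_3$ and $H_3$, and for every balanced realization,
\begin{equation}\label{eq:loop}
\beta_+\overline\beta_-=\beta_+\overline\beta_+,
\end{equation}
and both sides equal $\Theta_{\uy,\uy}$.
\end{theorem}

Thus going once around the cycle has the same effect as going halfway and turning back. Each side of \eqref{eq:loop} is one diagram made of braid vertices only, and \eqref{eq:loop} can serve as the $H_3$ relation in the presentation of the Hecke category (Corollary~\ref{cor:presentation}).

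The proofs rest on a version of Sandvik's coordinates for singular expressions. The localization data of a morphism form a function on galleries with an integrality property. We call such functions \emph{cycles}.

\begin{theorem}[Theorem~\ref{thm:coord} and Proposition~\ref{prop:count}]
Over $\R$, a $k$-cycle on the galleries of any singular expression is determined by its values at the galleries of dimension at least $k$. For the singular expression attached to $\beta_+$, there is one such closed gallery in types $A_3$ and $B_3$, and there are two in type $H_3$.
\end{theorem}

This count shows why $H_3$ is exceptional. The closed galleries in question are polygons on a tetrahedron, octahedron or icosahedron, and $k$ is $5$, $10$ or $20$. The polygons that stay at one vertex have maximal dimension $4$, $9$ or $20$. They reach $k$ only in the last case, and then they contribute $D_+$. Its coefficient comes from the trace of a triangular matrix of size five: with $\phi$ the golden ratio,
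\[2=(1^5+\phi^5+1^5)-\phi^5.\]

Finally, lower terms can be removed by a detour in every rank. Call a path in the rex graph of $w_0$ \emph{full} if every simple reflection is the last letter of some rex on it.

\begin{theorem}\label{thm:higher}
Let $W$ be finite and irreducible, with any balanced realization. If a path from $\ux$ to $\uy$ is a concatenation of $2\ell(w_0)-1$ full paths, then its rex morphism is $\Theta_{\ux,\uy}$.
\end{theorem}

\begin{remark}
The diagrams $D_\pm$ are Sandvik's, but we use none of the machine computations in \cite{San,Nec}. Elias realized $\Theta$ as a rex morphism for dihedral groups \cite{EliDih} and in type $A$ \cite{EliThick}, so the $A_3$ case of Theorem~\ref{thm:main} is his. He conjectured a similar formula in type $B$, and Theorem~\ref{thm:main} supplies one for $B_3$. Rex morphisms along long paths were studied by Libedinsky \cite{Lib11} and Jim\'enez \cite{Jim}. Our state sum is assembled from the formula of \cite{EWloc,Abe2} for the braid morphism, and is analogous to the foam evaluation of Robert and Wagner \cite{RW}. Triangularity arguments like the one in Theorem~\ref{thm:coord} appear in \cite{Lib08,Abe1} and, for singular light leaves, in \cite{EKLP}. Our dimension of a gallery is modeled on Gaussent's paving of Bott--Samelson fibers \cite{Gau}.
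\end{remark}

\section{Soergel Bimodules and Thick Morphisms}

We follow the conventions of \cite[\S2]{San}. Except in Corollary~\ref{cor:presentation}, the group $W$ is finite and irreducible, and $N=\ell(w_0)$.

\subsection{Coxeter systems}

For $K\subset S$, let $w_K$ be the longest element of $W_K$. A \emph{cell of type $K$} is a coset $wW_K$. Such cells are faces of dimension $|K|$ of the permutohedron. Cells of dimension $0$ and $1$ are called \emph{chambers} and \emph{panels}. A \emph{gallery} of type $(s_1,\dots,s_k)$ is a sequence of chambers $\gamma=(c_0,\dots,c_k)$ with $c_i\in\{c_{i-1},c_{i-1}s_i\}$. We identify subexpressions with galleries starting at $1$.

\subsection{Realizations}

Let $\h$ be a balanced realization over a noetherian domain $\Bbbk$ in the sense of \cite[\S2.2]{San}. Put $R=\operatorname{Sym}(\h^*)$, with $\h^*$ in degree $2$, and $Q=\operatorname{Frac}(R)$. Let $\pi_K$ be the product of the positive roots of $W_K$. We call $\h$ \emph{real} if $\h^*$ is the usual reflection representation over $\R$, where roots in different orbits may have different lengths.

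\begin{lemma}\label{lem:transfer}
A polynomial identity over $\Z$ among the elements $w(\alpha_s)^{\pm1}$ that holds in all real realizations holds in all balanced realizations.
\end{lemma}

\begin{proof}
The Coxeter graph is a tree with at most one label $m>3$. By Hazi's criterion, as stated in \cite[Theorem 2.3]{San}, the Cartan entries of $\h$ are $0$ for commuting pairs and $-1$ on simple edges. On an edge with odd label $m$, the element $-a_{st}=-a_{ts}$ is a root of the minimal polynomial of $2\cos(\pi/m)$. For even $m$, the product $a_{st}a_{ts}$ is a root of the minimal polynomial of $\lambda=4\cos^2(\pi/m)$. So the Cartan matrix is specialized from one over
\[\mathcal Z=\Z,\qquad\Z[2\cos(\pi/m)]\qquad\text{or}\qquad\Z[\lambda][x,y]/(xy-\lambda).\]
Each ring embeds in $\R$, the last by sending $x$ to a positive transcendental number. This gives a real realization and a $W$-equivariant homomorphism $\mathcal Z[\alpha_s:s\in S]\to R$. Roots are nonzero in the domain $R$, so they may be inverted on both sides.
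\end{proof}

\subsection{Kernels}

For $b=f_0\otimes\dots\otimes f_k\in B_{\ux}$ and a gallery $\gamma$ of type $\ux=(s_1,\dots,s_k)$, put
\[b(\gamma)=\prod_{i=0}^kc_i(f_i),\qquad\zeta(\gamma)=\prod_{i=1}^kc_{i-1}(\alpha_{s_i}).\]
In the basis used for localization matrices \cite[\S3.1]{San}, the coordinates of $b$ are $b(\gamma)/\zeta(\gamma)$, for $\gamma$ starting at $1$. A morphism $\varphi:B_{\ux}\to B_{\uy}$ with localization matrix $\Lambda(\varphi)$ is therefore determined by its \emph{kernel}:
\[\varphi(b)(\gamma')=\sum_\gamma\varphi(\gamma',\gamma)\,b(\gamma),\qquad\varphi(\gamma',\gamma)=\frac{\zeta(\gamma')}{\zeta(\gamma)}\Lambda(\varphi)_{\gamma',\gamma}.\]
Here $\gamma$ and $\gamma'$ have the same endpoint. In $\id\otimes\varphi\otimes\id$, the kernel of $\varphi$ is translated by the chamber at which its subword begins.

For nonempty expressions $\ua,\ub$ in the letters of $K$, define the kernel
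\begin{equation}\label{eq:theta}
\Theta^K_{\ua,\ub}(\gamma',\gamma)=\pi_K/\zeta(\gamma)
\end{equation}
for galleries with the same endpoint. The braid morphism $\beta_{st}$ has kernel $\Theta^{\{s,t\}}_{\ua,\ub}$, where $\ua,\ub$ are the two rexes of $w_{\{s,t\}}$ \cite{EWloc,Abe2}. We write $\Theta$ for $\Theta^S$.

\subsection{Thick morphisms}

Suppose that $W_K$ acts faithfully and that the Demazure operator $\partial_{w_K}:R\to R^K$ is onto. This holds for all $K$ in a real realization. It also holds for both irreducible rank two subsets in every balanced realization of $H_3$ \cite[Lemma 5.4]{San}. Then $B_K=R\otimes_{R^K}R(\ell(w_K))$ is self-dual \cite[Appendix A]{San}. For any expression $\ua$ in $K$ we have morphisms of degree $\ell(w_K)-\ell(\ua)$,
\[\iota_{\ua}:B_K\to B_{\ua},\quad f\otimes g\mapsto f\otimes1\otimes\dots\otimes1\otimes g,\qquad\text{and}\qquad p_{\ua}=\DD(\iota_{\ua}).\]
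Regard $f\otimes g\in B_K$ as the function $w\mapsto f\,w(g)$ on $W_K$. Expanding the Demazure operators in the pairings that define $\DD$ on $B_{\ua}$ and on $B_K$ gives, respectively,
\[\sum_\gamma c_k^{-1}\Big(\frac{b(\gamma)b'(\gamma)}{\zeta(\gamma)}\Big)\qquad\text{and}\qquad\sum_{w\in W_K}w^{-1}\Big(\frac{b(w)b'(w)}{\pi_K}\Big).\]
Since $\iota_{\ua}(b)(\gamma)=b(c_k)$, it follows that $\iota_{\ub}\,p_{\ua}$ has kernel $\Theta^K_{\ua,\ub}$.

Now take a real realization and $K=S$, so that $B_S=B_{w_0}$. For a rex $\ux$ of $w_0$ we have $p_{\ux}\iota_{\ux}=\id$ \cite[Lemma A.3]{San}. A rex morphism $\beta:B_{\ux}\to B_{\uy}$ preserves the $1$-tensor, and $\DD\beta=\overline\beta$. Hence
\begin{equation}\label{eq:absorb}
\beta\iota_{\ux}=\iota_{\uy},\qquad p_{\uy}\beta=p_{\ux},\qquad\beta\Theta=\Theta\beta=\Theta\Theta=\Theta.
\end{equation}

\section{Localization}

In this section the realization is real.

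\subsection{State sums}

For a cell $\sigma=wW_K$ put $\eu(\sigma)=w(\pi_S/\pi_K)$. This does not depend on the choice of $w\in\sigma$.

Let $X$ be a cell complex in which each cell $x$ has a type $K\subset S$ with $|K|=\dim x$. A \emph{folding} $\kappa$ of $X$ assigns to each $x$ a cell of $W$ of the same type, preserving inclusions. For a set $Y$ of cells of $X$, put
\[\wt_Y(\kappa)=\prod_{x\in Y}\eu(\kappa(x))^{(-1)^{\dim x+1}}.\]
A gallery is a folding of a path, and a closed gallery is a folding of a circle. We write $\wt(\gamma)$ for the weight of all its cells. For a path, $\wt^\circ(\gamma)$ denotes the weight with the two ends left out.

Since $\eu(c)=c(\alpha_r)\eu(cW_{\{r\}})$, we have $\wt^\circ(\gamma)=\eu(c_0)/\zeta(\gamma)$. The kernel \eqref{eq:theta}, translated by $c_0$, is therefore
\begin{equation}\label{eq:local}
c_0(\pi_K)/\zeta(\gamma)=\wt^\circ(\gamma)/\eu(c_0W_K).
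\end{equation}
Let $\sigma$ be a $2$-cell of type $K$, let $c,c'\in\sigma$, and fix a rex of $w_K$. Because braid morphisms preserve the $1$-tensor, the galleries of this type satisfy
\begin{equation}\label{eq:unit}
\sum_{\gamma:\,c\to c'}\wt^\circ(\gamma)=\eu(\sigma).
\end{equation}

Galleries $\gamma_1,\gamma_2$ of types $\ux,\uy$ with the same ends form a closed gallery $\gamma$. For $\varphi:B_{\ux}\to B_{\uy}$, define
\[\ev\varphi(\gamma)=\varphi(\gamma_2,\gamma_1)/\wt^\circ(\gamma_1)\]
when $\gamma$ starts at $1$, and extend by $\ev\varphi(w\gamma)=w(\ev\varphi(\gamma))$. This function determines $\varphi$. By \eqref{eq:local}, $\ev\Theta=1$.

\begin{lemma}\label{lem:state}
Let $\varphi:B_{\ux}\to B_{\uy}$ be a composite of morphisms $\id\otimes\Theta^K_{\ua,\ub}\otimes\id$ with $|K|=2$. Starting from the path $\ux$, attach for each factor a $2$-cell of type $K$ bounded by $\ua$ and $\ub$. Suppose the result is a disc $X$ with boundary $\ux\cup\uy$, and let $X^\circ$ be its set of interior cells. Then
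\[\ev\varphi(\gamma)=\sum_\kappa\wt_{X^\circ}(\kappa),\]
where $\kappa$ runs over the foldings of $X$ that extend $\gamma$.
\end{lemma}

\begin{proof}
Composing kernels means summing over the intermediate galleries, that is, over foldings. By \eqref{eq:local}, each factor contributes the weight of its $2$-cell and of its open source path. Every cell of $X$ not on $\uy$ is counted exactly once in this way. Dividing by $\wt^\circ(\gamma_1)$ removes the cells of $\ux$.
\end{proof}

If $s$ and $u$ commute, two chambers of a square of type $\{s,u\}$ are joined by exactly one gallery of type $su$ and one of type $us$. By \eqref{eq:unit}, both have $\wt^\circ$ equal to $\eu$ of the square. So commutations identify closed galleries and preserve their weights. For the same reason, a square that meets the boundary of $X$ in exactly two consecutive edges can be deleted without changing the state sum.

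\begin{lemma}\label{lem:integral}
Let $\varphi:B_{\ux}\to B_{\uy}$ and $K\subset S$. Let $a$ lie in the $R$-algebra of functions on closed galleries generated by the functions $\gamma\mapsto c_i(f)$, $f\in R$. Then
\[\eu(W_K)\sum_{\gamma:\,c_0\in W_K}\wt(\gamma)\,\ev\varphi(\gamma)\,a(\gamma)\in R.\]
\end{lemma}

\begin{proof}
We may assume that $a$ is a product of generators, so $a(\gamma)=b(\gamma_1)b'(\gamma_2)$ with $b\in B_{\ux}$ and $b'\in B_{\uy}$. For $b''=f_0\otimes\dots\otimes f_k\in B_{\uy}$, where $\uy=(s_1,\dots,s_k)$, we have
\[\eu(1)\sum_{\gamma_2:\,c_0=1}\wt(\gamma_2)\,b''(\gamma_2)=f_0\,\partial_{s_1}\big(f_1\,\partial_{s_2}(\cdots\partial_{s_k}f_k)\big)\in R.\]
Taking $b''=\varphi(b)b'$ proves the case $K=\varnothing$. Call the resulting polynomial $g$. By equivariance, the expression for general $K$ is $\eu(W_K)\sum_{w\in W_K}w(g)/\eu(w)=\partial_{w_K}(g)$.
\end{proof}

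\subsection{Localization coordinates}

A \emph{singular expression} is a sequence $(K_0,\dots,K_r)$ of subsets of $S$ in which consecutive terms are nested. A gallery of this type is a sequence $\gamma=(\sigma_0,\dots,\sigma_r)$ of cells of these types, with $\sigma_0=W_{K_0}$ and consecutive cells nested. Let $A$ be the $R$-algebra generated by the functions $\gamma\mapsto\sigma_j(f)$ with $f\in R^{K_j}$. A \emph{$k$-cycle} is a function $\mu$ on galleries, with values in $Q$ homogeneous of degree $-2k$, such that
\[\sum_\gamma\mu(\gamma)a(\gamma)\in R\qquad\text{for all }a\in A.\]
Let $\ell(\sigma)$ be the least length of an element of $\sigma$, and put
\[\dim\gamma=\sum_j\max\big(0,\ell(\sigma_j)-\ell(\sigma_{j-1})\big).\]
Write $\gamma<\gamma'$ if $\ell(\sigma_j)<\ell(\sigma_j')$ at the first index $j$ where the two galleries differ.

\begin{theorem}\label{thm:coord}
For each gallery $\gamma$ there is a product $\delta(\gamma)$ of $\dim\gamma$ roots with the following property: if $\gamma$ is maximal in the support of a cycle $\mu$, then $\delta(\gamma)\mu(\gamma)\in R$.

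Consequently, a $k$-cycle is determined by its values at the galleries of dimension at least $k$. The $k$-cycles supported on a set $\mathcal G$ form a real vector space of dimension at most
\[\sum_{\gamma\in\mathcal G}\dim_\R R^{2(\dim\gamma-k)}.\]
\end{theorem}

\begin{proof}
We use equivariant Schubert classes \cite{KK}. Let $L\subset K$, and let $v\in W_K$ be minimal in $vW_L$. There is $\xi_v\in R\otimes R^L$ of degree $2\ell(v)$ whose value at $v'\in W_K$ is zero unless $v'\ge v$, and whose value at $v$ is a product of $\ell(v)$ roots. To obtain it, take the element of $R\otimes_{R^K}R$ with value $\pi_K$ at $w_K$ and zero elsewhere, and apply $1\otimes\partial_{v^{-1}w_K}$.

Fix $\gamma$ and an index $j$ with $K_j\subsetneq K_{j-1}$. Let $x$ and $xv$ be the minimal elements of $\sigma_{j-1}$ and $\sigma_j$. Then $\ell(v)=\ell(\sigma_j)-\ell(\sigma_{j-1})$. Write $\xi_v=\sum_if_i\otimes g_i$, and consider the function $\gamma'\mapsto\sum_ix(f_i)\,\sigma_j'(g_i)$. Its value is $x(\xi_v(v'))$ when $\sigma'_j=xv'W_{K_j}$ with $v'\in W_{K_{j-1}}$.

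Let $a_\gamma\in A$ be the product of these functions over all such $j$, and put $\delta(\gamma)=a_\gamma(\gamma)$. Two galleries can first differ only at one of these indices. Hence $a_\gamma(\gamma')\ne0$ implies $\gamma'\ge\gamma$. If $\gamma$ is maximal in the support of $\mu$, then
\[\delta(\gamma)\mu(\gamma)=\sum_{\gamma'}\mu(\gamma')a_\gamma(\gamma')\in R^{2(\dim\gamma-k)}.\]
The remaining statements follow by filtering along a linear extension of the order.
\end{proof}

\begin{remark}
An ordinary expression is the singular expression $(\varnothing,\{s_1\},\varnothing,\{s_2\},\dots)$. By Lemma~\ref{lem:integral}, a morphism $B_{\ux}\to B_{\uy}$ of degree $d$ gives a $k$-cycle with $2k=\ell(\ux)+\ell(\uy)-d$. The condition $\dim\gamma\ge k$ then says that the defects of $\gamma_1$ and $\gamma_2$ add up to at most $d$. In this case Theorem~\ref{thm:coord} is the equality test that Sandvik derives from his triangularity theorem \cite[Corollary 3.11 and Remark 3.13]{San}.
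\end{remark}

\section{The \texorpdfstring{$3$}{3}-color Relations}

Let $S=\{s,t,u\}$ with $m_{su}=2$, $m_{tu}=3$ and $m_{st}=m\in\{3,4,5\}$. Put $I=\{s,t\}$, $J=\{t,u\}$ and $n=N/3\in\{2,3,5\}$. We call the cells of types $I$, $\{s,u\}$ and $J$ \emph{points}, \emph{lines} and \emph{planes}. They are the vertices, edges and triangles of a tetrahedron, octahedron or icosahedron, and chambers are complete flags. All calculations below take place in a real realization.

\subsection{The two hemispheres}\label{ss:hemi}

For $m=3,4,5$ respectively, let
\[(\ux,\uy)=(stusts,\;utsutu),\qquad((stu)^3,(uts)^3),\qquad((stu)^5,(uts)^5).\]
Up to commutations, $\ux$ followed by the reverse of $\uy$ is both $(stu)^{2n}$ and $(sts\,utu)^n$. Closed galleries of this type correspond to \emph{belts}. A belt consists of points $v_j$, lines $e_j$ and planes $f_j$ for $j\in\Z/2n$, with $e_j$ incident to $v_j,v_{j+1},f_j,f_{j+1}$. The gallery of type $(stu)^{2n}$ is at the flag $(v_j,e_{j-1},f_{j-1})$ after $3j$ steps.

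The all-ones subexpressions give the \emph{standard belt}. Its points $v_j=(stu)^jW_I$ form a Petrie polygon, and $f_j$ is the triangle $v_{j-1}v_jv_{j+1}$. The corresponding closed path cuts the surface of the permutohedron into two discs. One disc, $X_+$, contains the cells $v_{2i}$ and $f_{2i+1}$. The other, $X_-$, contains $v_{2i+1}$ and $f_{2i}$. The two halves of the Zamolodchikov cycle sweep across the $2$-cells of $X_+$ and $X_-$, and $\beta_+$ and $\beta_-$ are their rex morphisms.

In type $H_3$, define $D_\pm=j_\pm k_\pm$, where
\begin{align*}
k_+&:B_{\ux}\cong B_{sts\,utu\,sts\,utu\,stu}\to B_{(st)^5u}\xrightarrow{p\otimes\id}B_I\otimes B_u,\\
j_+&:B_I\otimes B_u\xrightarrow{\iota\otimes\id}B_{(ts)^5u}\cong B_{t\,sts\,t\,sts\,tu\,s}\to B_{utu\,sts\,utu\,sts\,ut\,s}\cong B_{\uy},\\
k_-&:B_{\ux}\cong B_{s\,tu\,sts\,utu\,sts\,utu}\to B_{s\,ut\,sts\,t\,sts\,t}\cong B_{u(st)^5}\xrightarrow{\id\otimes p}B_u\otimes B_I,\\
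j_-&:B_u\otimes B_I\xrightarrow{\id\otimes\iota}B_{uts\,t\,sts\,t\,sts}\to B_{uts\,utu\,sts\,utu\,sts}\cong B_{\uy}.
\end{align*}
The isomorphisms are commutations. The unlabeled arrows apply $\Theta^J_{utu,t}$, $\Theta^J_{t,utu}$ or $\Theta^J_{tu,ut}$ to the blocks that change. These three maps have degree $2$, while $p$ and $\iota$ have degree $-5$. Thus
\begin{equation}\label{eq:degrees}
\deg k_+=\deg j_-=-1,\qquad\deg j_+=\deg k_-=1.
\end{equation}
The same definitions make sense in every balanced realization. Up to commutations and isotopy, $D_-$ and $D_+$ are the two thick diagrams of \cite[Theorem 1.3]{San}, and the maps $\Theta^J$ are the teal dots drawn there.

A \emph{polygon} is a cyclic sequence $\rho=(P_0,F_0,\dots,P_{n-1},F_{n-1})$ of points and planes, with $P_i$ and $P_{i+1}$ incident to $F_i$. A belt $\gamma$ gives two polygons,
\[\gamma_+=(v_{2i},f_{2i+1})_i\qquad\text{and}\qquad\gamma_-=(v_{2i+1},f_{2i+2})_i.\]
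Start from the polygon $\gamma_+$ of the standard belt. Let $\cK$ consist of its points $P_i$, its planes $F_i$, the following further $2$-cells, and all nonempty intersections of these:
\begin{itemize}
\item for $m=3$, the line $P_0P_1$;
\item for $m=4$, the plane $P_0P_1P_2$ and its three lines;
\item for $m=5$, the point $O$ adjacent to all $P_i$, the lines $a_i=OP_i$ and $b_i=P_iP_{i+1}$, and the planes $g_i=OP_iP_{i+1}$.
\end{itemize}
A folding of $\cK$ is an assignment of points, lines and planes to its $2$-cells that preserves incidence. For any polygon $\rho$, define
\[z(\rho)=\sum_\kappa\wt_{\cK}(\kappa),\]
where $\kappa$ runs over the foldings of $\cK$ that carry the standard polygon to $\rho$. In type $H_3$, also define
\[d(\rho)=\frac1{\eu(P)}\prod_{i=0}^4\frac{\eu(P\cap F_i)}{\eu(F_i)}\quad\text{if all $P_i$ equal one point $P$,}\]
and $d(\rho)=0$ otherwise.

\begin{lemma}\label{lem:zd}
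We have $\ev{\beta_\pm}(\gamma)=z(\gamma_\pm)$. In type $H_3$ we have $\ev{D_\pm}(\gamma)=d(\gamma_\pm)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:state}. Delete from $X_+$ those squares $e_j$ that it contains. The boundary word becomes $(sts\,utu)^n$, and the interior cells are exactly those of $\cK$. The only ones that touch the boundary are the $P_i$, the $F_i$ and the panels between them, and these are determined by $\gamma_+$. This gives the formula for $\beta_+$. Left multiplication by $stu$ shifts the standard belt by one step and interchanges $X_+$ and $X_-$ up to boundary squares. This gives the formula for $\beta_-$.

After its five boundary squares are deleted, the disc of $D_+$ also has boundary $(sts\,utu)^5$. Its interior consists of five chords of type $t$, each joining the ends of a block $utu$, the five cells of type $J$ that they cut off, and a central cell of type $I$. A belt extends to this disc if and only if all $v_{2i}$ agree. The extension is then unique, and its weight is $d(\gamma_+)$. The same holds for $D_-$ with the indices shifted.
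\end{proof}

\subsection{Counting coordinates}

Polygons with $P_0=W_I$ are the closed galleries of the singular expression
\[(I,\{t\},J,\{t\},I,\dots,\{t\},I),\]
in which $J$ occurs $n$ times. Put
\[\omega(\rho)=\prod_i\frac{\eu(P_i)\eu(F_i)}{\eu(P_i\cap F_{i-1})\eu(P_i\cap F_i)},\qquad k=n(m+1)-(N-m).\]
For $m=3,4,5$ we get $k=5,10,20$. The element $\eu(W_I)\,\omega(\rho)$ is nonzero of degree $-2k$.

\begin{lemma}\label{lem:cycle}
Let $\varphi:B_{\ux}\to B_{\uy}$ have degree zero, and suppose that $\ev\varphi(\gamma)=\psi(\gamma_+)$ for some function $\psi$. Then $\eu(W_I)\,\omega\psi$ is a $k$-cycle supported on polygons.
\end{lemma}

\begin{proof}
The values of $\ev\varphi$ have degree zero, so only integrality needs proof. View belts as galleries of type $(sts\,utu)^n$. Then $\gamma_+=\rho$ means that the $i$-th block $sts$ runs from a chamber $c_i$ in $P_i\cap F_{i-1}$ to a chamber $c_i'$ in $P_i\cap F_i$. Put $\xi=\prod_i\xi_i$, where
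\[\xi_i=\tfrac14c_i(\alpha_t)c_i'(\alpha_t),\qquad\tfrac12c_i(\alpha_t),\qquad1\]
for $m=3,4,5$ respectively. We claim that
\begin{equation}\label{eq:fiber}
\sum_{\gamma:\,\gamma_+=\rho}\xi(\gamma)\wt(\gamma)=\omega(\rho).
\end{equation}
By \eqref{eq:unit}, the sum over the interior of the $i$-th block $utu$ is $\eu(F_i)$. It remains to see that the sum of $\xi_i\wt$ over the $i$-th block $sts$, ends included, is
\[\frac{\eu(P_i)}{\eu(P_i\cap F_{i-1})\eu(P_i\cap F_i)}.\]
For $m=5$ this is \eqref{eq:unit} for the rex $tstst$. For $m=4$ and $m=3$, use \eqref{eq:unit} for $stst$ and $sts$. Then sum over the remaining ends, using $\sum_{c\in\sigma}c(\alpha_t)/(2\eu(c))=1/\eu(\sigma)$ for a panel $\sigma$ of type $t$. This proves \eqref{eq:fiber}.

A linear form evaluated at a flag is a combination of the fundamental weights evaluated at its point, line and plane. So the algebra in Lemma~\ref{lem:integral} is unchanged by commutations. It contains $\xi(\gamma)a(\gamma_+)$ for every $a\in A$. Apply that lemma with $K=I$, and use \eqref{eq:fiber}.
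\end{proof}

\begin{proposition}\label{prop:count}
Every polygon with $P_0=W_I$ has dimension at most $k$. Equality holds for exactly one polygon if $m=3$ or $m=4$, and for exactly two if $m=5$.
\end{proposition}

\begin{proof}
Measure height on the solid by the inner product with a vector in the fundamental chamber close to the vertex $P_0$. The $m$ panels of type $t$ in a point $P$ form a Bruhat chain with consecutive lengths, and the centers of the corresponding planes descend along it. So a step from $P$ to a plane $F$ adds to the dimension the number of planes through $P$ that are higher than $F$. Likewise, a step from $F$ to a point $P'$ adds the number of points of $F$ that are higher than $P'$.

Say that a point is in layer $i$ if its distance from $P_0$ along edges is $i$. Label each plane by the layers of its three points. In order of decreasing height, the planes through a point are as follows.
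\begin{center}
\begin{tabular}{c|c|c|c}
&layer $0$&layer $1$&layer $2$\\\hline
$m=3$&$011$ three times&$011,011,111$&\\
$m=4$&$011$ four times&$011,011,112,112$&not needed\\
$m=5$&$011$ five times&$011,011,112,112,122$&$112,122,122,223,223$
\end{tabular}
\end{center}
Fix $P$ in layer $i$. Let $T_{ij}$ be the sum of $q^{\text{added dimension}}$ over all pairs of steps $P\to F\to P'$ with $P'$ in layer $j$. By the table, this does not depend on $P$. Hence $\sum_\rho q^{\dim\rho}=(T^n)_{00}$. In all three cases,
\[T_{00}=1+q+\dots+q^{m-1},\qquad T_{01}=(q+q^2)T_{00},\qquad T_{10}=1+q.\]

For $m=3$, the sum $T_{00}^2+T_{01}T_{10}$ has leading term $q^5$.

For $m=4$ we have $T_{11}=(1+q)(q+q^2)+(q^2+q^3)(1+q)$. The sum $T_{00}^3+2T_{00}T_{01}T_{10}+T_{01}T_{11}T_{10}$ has leading term $q^{10}$.

For $m=5$ we have
\begin{align*}
T_{11}&=(1+q)(q+q^2)+(q^2+q^3)(1+q)+q^4,&T_{12}&=(q^2+q^3)q^2+q^4(q+q^2),\\
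T_{22}&=q^2+(q+q^2)^2+(q^3+q^4)(1+q),&T_{21}&=(1+q)+(q+q^2).
\end{align*}
So $T_{00}$, $T_{01}T_{10}$, $T_{11}$, $T_{12}T_{21}$ and $T_{22}$ have leading terms $q^4$, $q^7$, $2q^4$, $q^8$ and $q^5$. A closed walk of length five from layer $0$ cannot reach layer $3$. Its degree is $20$, minus the number of steps $0\to1$, plus the number of steps $2\to2$. The only walk with a step $2\to2$ is $0,1,2,2,1,0$. This walk and the constant walk each contribute $q^{20}$, and all others have smaller degree.
\end{proof}

\begin{corollary}\label{cor:shape}
In types $A_3$ and $B_3$ we have $z=1$. In type $H_3$ we have $z=1+\lambda d$ for a real number $\lambda$.
\end{corollary}

\begin{proof}
By equivariance we may assume $P_0=W_I$. Apply Lemma~\ref{lem:cycle} to $\Theta$, $\beta_+$ and $D_+$. After multiplication by $\eu(W_I)\,\omega$, the functions $1$, $z$ and $d$ are $k$-cycles supported on polygons. By Theorem~\ref{thm:coord} and Proposition~\ref{prop:count}, such cycles form a space of dimension at most one if $m\le4$, and at most two if $m=5$. The functions $1$ and $d$ are linearly independent. So $z$ is a constant, plus a multiple of $d$ when $m=5$.

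At the standard polygon, $d=0$ and $z=1$. Indeed, $\beta_+$ preserves the $1$-tensor, and the all-ones subexpression of $\ux$ is the only one ending at $w_0$. The constant is therefore $1$.
\end{proof}

\subsection{The coefficient \texorpdfstring{$2$}{2}}

\begin{proposition}\label{prop:two}
In type $H_3$ we have $\lambda=2$.
\end{proposition}

\begin{proof}
Let $\rho$ be a polygon in which every $P_i$ is $P=W_I$ and $F_0,\dots,F_4$ are the five planes through $P$. We evaluate $z(\rho)$ and $d(\rho)$ at $x_0+\eta y\in\h$ and let $\eta\to0$. Here $y$ is generic, $\alpha_s(x_0)=\alpha_t(x_0)=0$ and $\alpha_u(x_0)=1$.

\emph{Step 1: the limit of $d$.} The ten roots dividing $\eu(P)$ form the $W_I$-orbits of $\alpha_u$ and of $\phi(\alpha_s+\alpha_t+\alpha_u)$, each of size five. Hence $\eu(P)\to\phi^5$. Let $\sigma$ be a line, a plane or a line--plane panel that meets $P$. Then $\eu(P\cap\sigma)/\eu(\sigma)$ is a $W_I$-translate of $\alpha_u$ or of $\alpha_u(\alpha_t+\alpha_u)$, so it tends to $1$. In particular, $d(\rho)\to\phi^{-5}$.

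\emph{Step 2: the limit of $z$.} We use the same letter for a cell of $\cK$ and for its image under a folding. Suppose that $O\ne P$. Then every $a_i$ is the line $OP$, so every $g_i$ is one of the two planes through that line. Each $F_i$ shares with $g_i$ the line $b_i$, which passes through $P$. This leaves only four possibilities for the $F_i$, contrary to our choice. Hence $O=P$, and the image of every cell meets $P$.

Put $\varepsilon(\sigma)=\eu(P\cap\sigma)/\eu(P)$, a product of roots of $W_I$. By Step 1 we may replace each $\eu(\sigma)$ by $\eu(P)\varepsilon(\sigma)$, up to factors tending to $1$. The set $\cK$ has $26$, $65$ and $40$ cells of dimensions $2$, $1$ and $0$, so $\eu(P)$ occurs to the power $-1$. The exponents of the other factors are as follows.
\begin{itemize}
\item Each $a_i$, $b_i$ and $F_i$ occurs as a $2$-cell and in two panels with a point, giving exponent $1$.
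\item Each $g_i$ occurs as a $2$-cell and in three panels with a point, giving exponent $2$.
\item Each incident line--plane pair occurs in one panel and two chambers, giving exponent $-1$.
\end{itemize}
The resulting product is homogeneous of degree zero in $\alpha_s,\alpha_t$, so it does not depend on $\eta$. Therefore $z(\rho)\to\phi^{-5}Y$, where $Y$ is the value at $y$ of
\[\sum_{(a_i,b_i,g_i)}\ \prod_{i\in\Z/5}\frac{\varepsilon(g_i)\,\varepsilon(a_i)}{\varepsilon(a_i\cap g_i)\,\varepsilon(a_i\cap g_{i-1})}\cdot\frac{\varepsilon(g_i)\,\varepsilon(b_i)\,\varepsilon(F_i)}{\varepsilon(b_i\cap g_i)\,\varepsilon(b_i\cap F_i)}.\]

\emph{Step 3: $Y$ is a trace.} On $Q$-valued functions on the five planes through $P$, define
\[(C\psi)(g)=\sum_a\frac{\varepsilon(g)}{\varepsilon(a\cap g)}\sum_{g'}\frac{\varepsilon(a)}{\varepsilon(a\cap g')}\psi(g').\]
Here $a$ runs over the two lines of $g$ through $P$, and $g'$ over the two planes through $a$. Let $\chi_F$ be the function with value $\varepsilon(F)$ at $F$ and zero elsewhere. Let $M_i$ be $C$ followed by multiplication by $C\chi_{F_i}$. The sum in Step 2 is then $\tr(M_4\cdots M_0)$.

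\emph{Step 4: the trace.} A $t$-invariant polynomial $f$ defines the function $wW_J\mapsto w(f)$, for $w\in W_I$. The ratios in the definition of $C$ are translates of $1/\alpha_t$ and $1/\alpha_s$, so $C$ acts on such functions by $\partial_t\partial_s$. Let $\varpi_s,\varpi_t\in\R\alpha_s+\R\alpha_t$ be the fundamental weights of $W_I$, and let $h$ be the function defined by $\varpi_s$. Its five values are distinct, so $1,h,\dots,h^4$ is a basis.

We have
\[\varpi_s+s\varpi_s=\phi\varpi_t,\qquad\varpi_s\cdot s\varpi_s=\varpi_t^2-\Omega,\]
where $\Omega=\varpi_s^2-\phi\varpi_s\varpi_t+\varpi_t^2$ is $W_I$-invariant. It follows that
\[\partial_s\varpi_s^{r+1}=\phi\varpi_t\,\partial_s\varpi_s^r-(\varpi_t^2-\Omega)\,\partial_s\varpi_s^{r-1}.\]
So $\partial_s\varpi_s^r$ equals $[r]\varpi_t^{r-1}$ plus lower powers of $\varpi_t$ with coefficients in $\R[\Omega]$, where $[0],\dots,[4]$ are $0,1,\phi,\phi,1$. The same holds with $s$ and $t$ interchanged. Hence $C1=Ch=0$ and
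\[Ch^r=[r][r-1]\,h^{r-2}+\text{lower powers of }h\qquad(r=2,3,4).\]

The four positive roots of $W_I$ other than $\alpha_t$ have $\alpha_s$-coefficients $1,\phi,\phi,1$. Reflecting $\varpi_s$ in them and translating by $W_I$ shows that $\prod_{F'\ne F}(h(F)-h(F'))=\phi^2\varepsilon(F)$. Thus
\[\chi_F=\phi^{-2}\prod_{F'\ne F}(h-h(F')),\qquad C\chi_F=\phi^{-1}h^2+\text{lower powers of }h.\]
Every $M_i$ is therefore triangular in the basis $1,h,\dots,h^4$, with diagonal $(0,0,1,\phi,1)$. So $Y=2+\phi^5$.

Passing to the limit in $z=1+\lambda d$ gives $\phi^{-5}(2+\phi^5)=1+\lambda\phi^{-5}$, and so $\lambda=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In a real realization, the formulas follow from Lemma~\ref{lem:zd}, Corollary~\ref{cor:shape} and Proposition~\ref{prop:two}. All the kernels involved are composites of kernels \eqref{eq:theta}. By Lemma~\ref{lem:transfer}, the formulas hold in every balanced realization. In particular, $\Theta$ is always a morphism.

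For the last assertion, take a belt with constant $e_j$ and $f_j$, and with all $v_j$ equal except $v_1$. Then $d(\gamma_-)=0$, while $d(\gamma_+)$ is a ratio of products of roots. So $D_+\ne D_-$ in every realization. Since kernels take values in the field $Q$, we have $2(D_+-D_-)=0$ exactly when $2=0$.
\end{proof}

\subsection{Removing the lower terms}

\begin{proof}[Proof of Theorem~\ref{thm:loop}]
By Lemma~\ref{lem:transfer} we may work over $\R$. In types $A_3$ and $B_3$, use Theorem~\ref{thm:main} and \eqref{eq:absorb}. In type $H_3$, the same two results give $D_\pm\Theta=0$. Since $\DD\Theta=\Theta$, we obtain
\[\beta_+\overline\beta_\pm=\Theta+4\,j_+\,\big(k_+\,\DD k_\pm\big)\,\DD j_\pm.\]
We show that $k_+\,\DD k_\pm=0$ for both signs.

The ring $R$ is generated by $R^I$ and $R^u$. So each of $B_I\otimes B_u$ and $B_u\otimes B_I$ is generated as a bimodule by its $1$-tensor, which spans its lowest degree, namely $-6$.

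By \eqref{eq:degrees}, $k_+\,\DD k_+$ is an endomorphism of $B_I\otimes B_u$ of degree $-2$. It therefore vanishes.

The map $k_+\,\DD k_-:B_u\otimes B_I\to B_I\otimes B_u$ has degree zero, so it sends the $1$-tensor to a multiple of the $1$-tensor. After localization, the $1$-tensor of the target has a nonzero component at $tu$. The source is supported on $W_I\cup uW_I$, which does not contain $tu$. So the multiple is zero.
\end{proof}

\begin{corollary}\label{cor:presentation}
Let $(W,S)$ be any Coxeter system of finite rank, with a balanced realization. In the Elias--Williamson presentation, take \eqref{eq:loop} as the relation for each parabolic subgroup of type $H_3$. The resulting category is equivalent to $\ABS$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:loop}, the usual functor to $\ABS$ is well defined. It sends the double leaves to a basis \cite[Theorem 5.5]{Abe1}, so it suffices to know that they span. This is proved in \cite[\S7]{EW16} without an explicit $H_3$ relation. The property of that relation used there is that the two halves of the cycle differ by a linear combination of \emph{strictly negative-positive} diagrams \cite[\S7.1]{EW16}. These are diagrams that first shorten the expression, using dots, merges and braid vertices, and then lengthen it again.

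Such diagrams are stable under composition with rex morphisms. The $2$-color relations express $\beta_{ts}\beta_{st}$ as the identity plus a combination of them. Modulo these diagrams, then, every rex morphism $\beta$ is invertible with inverse $\overline\beta$. Cancelling $\beta_+$ in \eqref{eq:loop} gives $\overline\beta_-\equiv\overline\beta_+$, and hence $\beta_-\equiv\beta_+$, as required.
\end{proof}

\section{Higher Rank}

We use the following facts about indecomposable Soergel bimodules over $\R$. They follow from Soergel's Hom formula \cite{Soe} and the proof of his conjecture \cite{EW14}.
\begin{enumerate}
\item A nonzero map $B_w(r)\to B_{w'}(r')$ of degree zero has $r'\ge r$, with strict inequality if $w\ne w'$.
\item If $B_w(r)$ is a summand of $B_{\ux}$ and $\ux$ ends in $s$, then $ws<w$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
By Lemma~\ref{lem:transfer} we may work over $\R$. For each rex $\ux$ of $w_0$, write
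\[B_{\ux}=\iota_{\ux}(B_{w_0})\oplus\ker p_{\ux}.\]
By \eqref{eq:absorb}, rex morphisms respect these decompositions and are the identity on $B_{w_0}$. We must show that the given path induces zero on $\ker p_{\ux}$.

Decompose each $\ker p_{\ux}$ into indecomposables $B_w(r)$. Here $w\ne w_0$, since $B_{w_0}$ occurs only once in $B_{\ux}$, and $w\ne1$ by (2). The bimodule $B_w(r)$ is nonzero in degree $-\ell(w)-r$, while $B_{\ux}$ vanishes in degrees below $-N$. So $r\le N-1$. By self-duality of $B_{\ux}$, also $r\ge1-N$.

Multiply out the block matrices of the braid moves along the path. A nonzero term selects a summand $B_w(r)$ at every rex on the path. By (1), the shift $r$ never decreases, and it increases whenever $w$ changes. The element $w$ cannot stay constant along a full path, since (2) would then give $ws<w$ for all $s$, forcing $w=w_0$. So $r$ increases at least $2N-1$ times. This is impossible in the range $1-N\le r\le N-1$.
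\end{proof}

\begin{remark}
Full paths exist, because the rex graph is connected and every simple reflection is a descent of $w_0$. One full path does not suffice in general: in type $H_3$ the path defining $\beta_-$ is full, and $\beta_-\ne\Theta$ over $\R$. We do not claim that the bound $2N-1$ is optimal, nor that \eqref{eq:loop} is the shortest $H_3$ relation without lower terms.
\end{remark}

\end{document}
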